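\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmnn}{Theorem}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{A Short Proof of the Thomae Formula for Abelian Covers of $\mathbb{CP}^{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Write a hyperelliptic curve of genus $g$ as $y^{2}=p_{1}(z)p_{2}(z)$, with $p_{1}$ and $p_{2}$ monic of degree $g+1$. The factorization determines an even theta characteristic $e$. Thomae \cite{Th1,Th2} proved that $\theta[e]^{8}(0,\tau)$ is a constant multiple of $(\det C)^{4}\disc(p_{1})\disc(p_{2})$, where $\tau$ is the period matrix and $C$ is the matrix of $a$-periods of the differentials $z^{l}dz/y$ with $0\leq l<g$.

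Bershadsky and Radul \cite{BR} found the analogue for non-singular $Z_{n}$ curves, and Nakayashiki \cite{Na} proved it by the variational method of Riemann, Thomae, and Fuchs. His argument was extended to other cyclic covers in \cite{EG} and \cite{Ko}, and to all abelian covers by Kopeliovich and Zemel \cite{KZ2}. The elementary methods of \cite{EiF} and \cite{Z} compare different theta constants on one cyclic cover, and do not produce the factor $\det C$.

The purpose of this paper is to give a simpler proof of the main result of \cite{KZ2}, which is Theorem 6.6 there. Let $z:X\to\mathbb{CP}^{1}$ be a Galois cover of genus $g\geq1$, unbranched over $\infty$, whose group $A$ is abelian of order $n$ and exponent $m$. Let $\lambda_{j}$ be its branching values and $o_{j}$ the corresponding ramification indices, and let $C$ be the matrix of $a$-periods of the standard algebraic basis of holomorphic differentials (see Lemma \ref{basis}). The result, stated with all its details as Theorem \ref{main}, is the following.

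\begin{thmnn}
If $e$ is the characteristic of a non-special $A$-invariant divisor of degree $g-1$, then
\[\theta[e]^{4m}(0,\tau)=\alpha_{e}(\det C)^{2m}\prod_{j<k}(\lambda_{j}-\lambda_{k})^{E_{jk}},\]
where $\alpha_{e}\neq0$ does not depend on the branching values. The exponents are the integers
\[E_{jk}=\frac{2mn}{o_{j}o_{k}}\Big[2\phi_{h+d\mathbb{Z}}(\xi)+\phi_{h+d\mathbb{Z}}(0)+\frac{(o_{j}-1)(o_{k}-1)}{4}\Big],\]
in which the generalized Dedekind sums are those of Equations \eqref{dh} and \eqref{phi}.
\end{thmnn}

The formula will first appear in a shape closer to Thomae's. The divisor determines a monic polynomial $p_{\chi,\eta}$ for each pair of characters of $A$, and
\begin{equation}
\theta[e]^{4n}(0,\tau)=\mathrm{const}\cdot(\det C)^{2n}\prod_{\chi,\eta}\disc(p_{\chi,\eta}). \label{discform}
\end{equation}
Dedekind sums enter only when one counts how often a given difference $\lambda_{j}-\lambda_{k}$ occurs in this product.

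\smallskip

The proofs in \cite{Na}, \cite{EG}, \cite{Ko}, and \cite{KZ2} work with two kernels on $X\times X$, namely the Szeg\H{o} kernel and the canonical differential. Most of the labor concerns the second one. It is constructed from auxiliary polynomials that are not known explicitly, its projective connection is expanded at the branch points, and the unknown coefficients are then related to $\det C$ by Cramer's rule.

We also vary a branching value, but we do not use the canonical differential at all. Instead we show that the logarithmic derivative of $\theta[e]^{2}(0,\tau)/\det C$ is the \emph{trace} of an explicit endomorphism of the space of holomorphic differentials. This endomorphism is made of difference quotients of polynomials, and its trace can be read off. The argument involves no prime form, half-differentials, projective connections, or Schwarzian derivatives. Since the exponents arise as counts, the denominators of Dedekind sums need not be studied either. The results that we quote are the Riemann--Roch theorem, Riemann's theorem on the zeros of theta functions, and the reciprocity law for abelian integrals.

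Several ingredients are taken from earlier work, although we prove all of them. Section \ref{Divs} recovers facts from \cite{KZ1} and \cite{KZ2}, and in the latter paper the polynomials $p_{\chi,\eta}$ serve to normalize divisors. The two sums in Lemma \ref{kernel} are the algebraic Szeg\H{o} kernels of \cite{Na} and \cite{KZ2} with a half-differential factored out. The statement of Lemma \ref{gradient} is in those papers too, with a different proof. Proposition \ref{periods} amounts to the $a$-periods of Fay's identity \cite[Corollary 2.12]{Fa}, and Lemma \ref{rauch} is Rauch's formula \cite{Ra} in the residue form of \cite{Kor}. For hyperelliptic curves, algebraic kernels attached to a factorization $p_{1}p_{2}$ go back to Klein \cite{Kl}; see also Bolza's derivation \cite{Bo} of Thomae's formula. The link between Dedekind sums and inversions of permutations is classical \cite{Me,Ca}. Our contribution is the trace computation in Proposition \ref{trace} and the resulting form \eqref{discform}. We do not address the conjecture of \cite{KZ2} on how $\alpha_{e}$ depends on $e$.

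\smallskip

There are five sections. Section \ref{Divs} introduces the divisors and the polynomials. Section \ref{Theta} expresses the second derivatives of $\theta[e]$ as periods of an algebraic differential, and Section \ref{Vary} computes the trace. Section \ref{Thomae} evaluates the exponents and concludes the proof, and Section \ref{Examples} spells out three special cases.

\section*{List of Notation}

\noindent $A$, $\widehat{A}$, $n$, $m$ --- The Galois group, its dual, its order, and its exponent.

\noindent $C$ --- The matrix of $a$-periods of the basis in Lemma \ref{basis}.

\noindent $D_{j}$, $D_{\infty}$ --- The reduced fibers of $z$ over $\lambda_{j}$ and over $\infty$.

\noindent $\mathbf{e}(x)$ --- The number $\exp(2\pi ix)$.

\noindent $I_{\chi,\eta}$, $p_{\chi,\eta}$ --- The sets and the polynomials of Equation \eqref{pdef}.

\noindent $L(\Gamma)$ --- The space of meromorphic functions $f$ with $\dv(f)\geq-\Gamma$.

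\noindent $N_{jk}$ --- The number of pairs $(\chi,\eta)$ for which $I_{\chi,\eta}$ contains both $j$ and $k$.

\noindent $\sigma_{j}$, $o_{j}$ --- The monodromy around $\lambda_{j}$, and its order.

\noindent $\Omega$ --- The space of holomorphic differentials on $X$.

\section{Invariant Divisors and Their Polynomials \label{Divs}}

We begin by decomposing functions and differentials under the action of $A$, and by attaching polynomials to an invariant divisor.

\smallskip

At each of the $n/o_{j}$ points of $D_{j}$, a branch of $t=(z-\lambda_{j})^{1/o_{j}}$ is a local coordinate. The monodromy $\sigma_{j}\in A$ fixes these points and multiplies $t$ by $\mathbf{e}(1/o_{j})$. We have
\begin{equation}
\dv(z-\lambda_{j})=o_{j}D_{j}-D_{\infty},\qquad\dv(dz)=\sum_{j}(o_{j}-1)D_{j}-2D_{\infty}. \label{basic}
\end{equation}
A function or a differential $f$ has \emph{type} $\chi\in\widehat{A}$ if $\sigma^{*}f=\chi(\sigma)f$ for all $\sigma\in A$. Define integers $0\leq u_{\chi,j}<o_{j}$ by $\chi(\sigma_{j})=\mathbf{e}(u_{\chi,j}/o_{j})$, and put $t_{\chi}=\sum_{j}u_{\chi,j}/o_{j}$.

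\begin{lem} \label{basis}
For each $\chi\in\widehat{A}$ there is a function $y_{\chi}$ of type $\chi$ with divisor $\sum_{j}u_{\chi,j}D_{j}-t_{\chi}D_{\infty}$. The differentials $z^{l}dz/y_{\chi}$, with $\chi\in\widehat{A}$ and $0\leq l\leq t_{\chi}-2$, form a basis of $\Omega$. In particular, $\Omega$ has no non-zero $A$-invariant element.
\end{lem}

\begin{proof}
By the normal basis theorem, the functions of type $\chi$ form a line over $\mathbb{C}(z)$. A non-zero one has an invariant divisor, in which the coefficient of $D_{j}$ is congruent to $u_{\chi,j}$ modulo $o_{j}$. Multiplying by a rational function of $z$ gives the required divisor away from $D_{\infty}$, and the degree determines the coefficient of $D_{\infty}$. A differential of type $\overline{\chi}$ is then $p(z)dz/y_{\chi}$ with $p$ rational. By Equation \eqref{basic}, it is holomorphic exactly when $p$ is a polynomial of degree at most $t_{\chi}-2$.
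\end{proof}

We normalize these functions by $y_{\chi}^{m}=\prod_{j}(z-\lambda_{j})^{mu_{\chi,j}/o_{j}}$. Rescaling them by fixed constants would only change the value of $\alpha_{e}$.

After adding the divisor of a rational function of $z$, any invariant divisor takes the form
\begin{equation}
\Delta=\sum_{j}\beta_{j}D_{j}-cD_{\infty},\qquad0\leq\beta_{j}<o_{j},\quad c\in\mathbb{Z}. \label{Delta}
\end{equation}
For $\eta\in\widehat{A}$ let $\beta_{\eta,j}\in\{0,\ldots,o_{j}-1\}$ be the residue of $\beta_{j}+u_{\eta,j}$ modulo $o_{j}$. As $\eta$ varies, it takes each of its $o_{j}$ possible values $n/o_{j}$ times. Set
\begin{equation}
I_{\chi,\eta}=\{j\mid\beta_{\eta,j}+u_{\chi,j}\geq o_{j}\},\qquad p_{\chi,\eta}(z)=\prod_{j\in I_{\chi,\eta}}(z-\lambda_{j}). \label{pdef}
\end{equation}
Thus for all $\chi$ and $j$ we have
\begin{equation}
\big|\{\eta\mid j\in I_{\chi,\eta}\}\big|=nu_{\chi,j}/o_{j}. \label{count}
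\end{equation}
Finally, let $\mathbf{1}$ be the trivial character and put $f_{\eta}=y_{\eta}/p_{\eta,\mathbf{1}}(z)$. Then
\begin{equation}
\Delta+\dv(f_{\eta})=\sum_{j}\beta_{\eta,j}D_{j}-c_{\eta}D_{\infty},\qquad c_{\eta}=c+t_{\eta}-|I_{\eta,\mathbf{1}}|. \label{feta}
\end{equation}
A divisor $\Delta$ of degree $g-1$ is \emph{non-special} if $L(\Delta)=0$.

\begin{lem} \label{nonspecial}
The divisor \eqref{Delta} is non-special of degree $g-1$ if and only if $c_{\eta}=1$ for all $\eta$, that is, $c=1$ and $|I_{\eta,\mathbf{1}}|=t_{\eta}$ for all $\eta$. In this case $\deg p_{\chi,\eta}=t_{\chi}$, and $f_{\chi\eta}/f_{\eta}$ is a constant multiple of $y_{\chi}/p_{\chi,\eta}(z)$.
\end{lem}

\begin{proof}
By Equation \eqref{feta}, the elements of type $\eta$ in $L(\Delta)$ are the products $p(z)f_{\eta}$ with $p$ a polynomial of degree at most $-c_{\eta}$. So $L(\Delta)=0$ if and only if $c_{\eta}\geq1$ for all $\eta$. Averaging the degrees in Equation \eqref{feta} over $\eta$, and using $\deg\dv(dz)=2g-2$, gives
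\[\deg\Delta=\sum_{j}\frac{n(o_{j}-1)}{2o_{j}}-\sum_{\eta}c_{\eta}=g-1-\sum_{\eta}(c_{\eta}-1).\]
The criterion follows. When it holds, $\dv(f_{\chi\eta}/f_{\eta})=\sum_{j}(\beta_{\chi\eta,j}-\beta_{\eta,j})D_{j}$. The divisor of $y_{\chi}/p_{\chi,\eta}(z)$ is the same sum plus $(\deg p_{\chi,\eta}-t_{\chi})D_{\infty}$. Both have degree 0, which yields the remaining assertions.
\end{proof}

From now on $\Delta$ is a non-special divisor of degree $g-1$ of the form \eqref{Delta}.

\section{Theta Derivatives as Periods \label{Theta}}

Here the cover is fixed, and we determine the derivatives of $\theta[e]$ at the origin up to order two.

\smallskip

Choose a canonical homology basis $a_{s}$, $b_{s}$ with $1\leq s\leq g$. Let $v=(v_{1},\ldots,v_{g})$ be the basis of $\Omega$ with $\int_{a_{r}}v_{s}=\delta_{rs}$, and put $\tau_{rs}=\int_{b_{s}}v_{r}$. For $e=\tau\frac{\varepsilon}{2}+\frac{\delta}{2}$ with $\varepsilon,\delta\in\mathbb{R}^{g}$ one sets
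\[\theta[e](\zeta,\tau)=\sum_{\mu\in\mathbb{Z}^{g}+\varepsilon/2}\mathbf{e}\Big(\tfrac{1}{2}\mu^{t}\tau\mu+\mu^{t}\big(\zeta+\tfrac{\delta}{2}\big)\Big).\]
We have $\theta[e](-\zeta,\tau)=\theta[-e](\zeta,\tau)$. Adding to $\zeta$ the $s$th column of the identity matrix or of $\tau$ multiplies $\theta[e]$ by
\begin{equation}
\mathbf{e}(\varepsilon_{s}/2)\qquad\text{or}\qquad\mathbf{e}(-\zeta_{s}-\tau_{ss}/2-\delta_{s}/2) \label{quasi}
\end{equation}
respectively. Let $u$ be the Abel--Jacobi map and $K$ the vector of Riemann constants, taken with a common base point. The next two statements are classical; see Chapter VI and Section III.3 of \cite{FK} respectively.

\begin{thm}[Riemann] \label{riemann}
Let $\Gamma$ be a divisor of degree $g-1$, and let $e$ represent the point $u(\Gamma)+K$ of the Jacobian. Then $-e$ represents $u(\dv(dz)-\Gamma)+K$. If $L(\Gamma)=0$ then $\theta[e](0,\tau)\neq0$, and for each $Q\in X$ the zero divisor of $P\mapsto\theta[e]\big(\int_{P}^{Q}v,\tau\big)$ is linearly equivalent to $\Gamma+Q$.
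\end{thm}

\begin{prop}[Reciprocity law] \label{recip}
Let $Z$ be a multivalued meromorphic function on $X$ that is unchanged along each $a_{s}$ and increases by a constant $\Pi_{s}$ along $b_{s}$. If $\omega$ is a meromorphic differential without residues, then
\[2\pi i\sum_{P\in X}\Res_{P}(Z\omega)=-\sum_{s}\Pi_{s}\int_{a_{s}}\omega.\]
\end{prop}

Let $e$ represent $u(\Delta)+K$, and abbreviate $\vartheta(\zeta)=\theta[e](\zeta,\tau)$ and $\partial_{r}=\partial/\partial\zeta_{r}$. Then $\vartheta(0)\neq0$. Denote by $\Xi_{Q}$ and $\Xi'_{Q}$ the zero divisors of
\[P\mapsto\vartheta\Big(\int_{P}^{Q}v\Big)\qquad\text{and}\qquad P\mapsto\vartheta\Big(\int_{Q}^{P}v\Big).\]
By Theorem \ref{riemann} they are equivalent to $\Delta+Q$ and to $\dv(dz)-\Delta+Q$. Each is the \emph{only} effective divisor in its class, because $L(\Delta)=0$ and, by Riemann--Roch, $L(\dv(dz)-\Delta)=0$.

\begin{lem} \label{gradient}
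We have $\partial_{r}\vartheta(0)=0$ for all $r$.
\end{lem}

\begin{proof}
Put $\Phi(P,Q)=\log|\vartheta(\zeta)/\vartheta(-\zeta)|$ with $\zeta=\int_{Q}^{P}v$. By Equation \eqref{quasi} this does not depend on the path. As a function of $P$ it vanishes at $Q$, and it is harmonic except for the logarithmic singularities prescribed by $\Xi'_{Q}-\Xi_{Q}$. For $\sigma\in A$, the invariance of $\Delta$ and the uniqueness just noted give $\Xi_{\sigma Q}=\sigma\Xi_{Q}$ and $\Xi'_{\sigma Q}=\sigma\Xi'_{Q}$. Hence $\Phi(\sigma P,\sigma Q)-\Phi(P,Q)$ is harmonic in $P$ on all of $X$ and vanishes at $Q$, so it is zero.

The $(1,0)$-part of $d_{P}\Phi$ at $P=Q$ is the value at $Q$ of $\sum_{r}(\partial_{r}\log\vartheta)(0)v_{r}$. This element of $\Omega$ is therefore $A$-invariant, and it vanishes by Lemma \ref{basis}.
\end{proof}

Call $Q\in X$ \emph{ordinary} if $w=z(Q)$ is finite and is not a branching value. For such $Q$ we define the following differential on $X$:
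\begin{equation}
W_{Q}=\frac{dz}{n^{2}(z-w)^{2}}\sum_{\chi,\eta\in\widehat{A}}\frac{p_{\chi,\eta}(z)}{y_{\chi}}\cdot\frac{y_{\chi}(Q)}{p_{\chi,\eta}(w)}. \label{W}
\end{equation}

\begin{lem} \label{kernel}
The divisor of $W_{Q}$ is $\Xi_{Q}+\Xi'_{Q}-2Q$, and its principal part at $Q$ is $dz/(z-w)^{2}$.
\end{lem}

\begin{proof}
By the last assertion of Lemma \ref{nonspecial} we have $W_{Q}=FG$, where
\[F=\frac{1}{n(z-w)}\sum_{\eta}\frac{f_{\eta}}{f_{\eta}(Q)},\qquad G=\frac{dz}{n(z-w)}\sum_{\eta}\frac{f_{\eta}(Q)}{f_{\eta}}.\]
Equations \eqref{basic} and \eqref{feta} show that
\[\dv(f_{\eta})\geq-\Delta-D_{\infty}\qquad\text{and}\qquad\dv(dz/f_{\eta})\geq\Delta-D_{\infty},\]
while the divisor of $1/(z-w)$ is $D_{\infty}-\sum_{\sigma\in A}\sigma Q$. Since $f_{\eta}$ has type $\eta$, the orthogonality of characters implies that both sums equal $n$ at $Q$ and vanish at the other points $\sigma Q$. So $\dv(F)+\Delta+Q$ and $\dv(G)-\Delta+Q$ are effective, and by uniqueness they are $\Xi_{Q}$ and $\Xi'_{Q}$. This gives the divisor of $W_{Q}$ and its leading term at $Q$. The residue at $Q$ is zero because there is no other pole.
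\end{proof}

\begin{prop} \label{periods}
Put $H_{rs}=(\partial_{r}\partial_{s}\log\vartheta)(0)$. For every ordinary $Q$ we have
\[\int_{a_{r}}W_{Q}=\sum_{s}H_{rs}\frac{v_{s}}{dz}(Q).\]
\end{prop}

\begin{proof}
Let $Z(P)=(\partial_{r}\vartheta/\vartheta)\big(\int_{P}^{Q}v\big)$. By Equation \eqref{quasi}, $Z$ is unchanged along $a_{s}$ and increases by $2\pi i\delta_{rs}$ along $b_{s}$. Its polar divisor is at most $\Xi_{Q}$, and it is regular at $Q$. By Lemma \ref{kernel}, $ZW_{Q}$ has no pole other than $Q$, where its residue is
\[\frac{dZ}{dz}(Q)=-\sum_{s}H_{rs}\frac{v_{s}}{dz}(Q).\]
Now apply Proposition \ref{recip} with $\omega=W_{Q}$.
\end{proof}

\section{Moving a Branching Value \label{Vary}}

We now let the cover vary, and compute the logarithmic derivatives of the quotient $\vartheta(0)^{2}/\det C$.

\smallskip

Surround the branching values by small disjoint discs and let each of them move in its disc, keeping the elements $\sigma_{j}$ and the integers $\beta_{j}$ fixed. The part of $X$ over the complement of the discs does not change, and we draw the cycles $a_{s}$ and $b_{s}$ in it. Over the $j$th disc we use the coordinates $t=(z-\lambda_{j})^{1/o_{j}}$. In these charts the differentials $z^{l}dz/y_{\chi}$ are jointly holomorphic in the point and in the branching values. So the invertible matrix $C$ of their $a$-periods varies holomorphically, and so do $v$ and $\tau$. The divisor $\Delta$ stays non-special, by Lemma \ref{nonspecial}.

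The divisor $m(2\Delta-\dv(dz))=\sum_{j}m(2\beta_{j}-o_{j}+1)D_{j}$ has degree 0, and $o_{j}$ divides $m$, so it is the divisor of a rational function of $z$. By Theorem \ref{riemann}, $2me$ is therefore zero in the Jacobian, which means that $\varepsilon,\delta\in\frac{1}{m}\mathbb{Z}^{g}$. Hence $\varepsilon$ and $\delta$ remain constant when $e$ is chosen continuously. It also follows that $\theta[e]^{4m}(0,\tau)$ is the same for all representatives $e$ of $u(\Delta)+K$.

Fix $j$. A dot will denote $\partial/\partial\lambda_{j}$ with $z$ held fixed, and $\Res_{D_{j}}$ will denote the sum of the residues at the points of $D_{j}$.

\begin{lem} \label{rauch}
We have $\dot{\tau}_{rs}=2\pi i\Res_{D_{j}}(v_{r}v_{s}/dz)$.
\end{lem}

\begin{proof}
Let $U$ be the integral of $v_{r}$ from a fixed point lying outside the discs. Then $\dot{U}$ is holomorphic away from $D_{j}$, is unchanged along $a_{s}$, and increases by $\dot{\tau}_{rs}$ along $b_{s}$. Near a point of $D_{j}$, $U$ is a holomorphic function of $(t,\lambda_{j})$ and $\dot{t}=-dt/dz$. By the chain rule, $\dot{U}+v_{r}/dz$ is holomorphic there. The formula is thus Proposition \ref{recip} for $Z=\dot{U}$ and $\omega=v_{s}$.
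\end{proof}

For $k\neq j$, let $N_{jk}$ be the number of pairs $(\chi,\eta)$ such that $I_{\chi,\eta}$ contains both $j$ and $k$. The next proposition is the heart of the proof.

\begin{prop} \label{trace}
For every $j$ we have
\[\frac{\partial}{\partial\lambda_{j}}\log\frac{\theta[e]^{2}(0,\tau)}{\det C}=\frac{1}{n}\sum_{k\neq j}\frac{N_{jk}}{\lambda_{j}-\lambda_{k}}.\]
\end{prop}

\begin{proof}
Define two linear maps from $\Omega$ to the meromorphic differentials on $X$ by
\[T\psi=\Res_{Q\in D_{j}}\big(\psi(Q)W_{Q}\big),\qquad M\Big(\frac{p(z)dz}{y_{\chi}}\Big)=\frac{u_{\chi,j}}{o_{j}}\cdot\frac{p(z)dz}{(z-\lambda_{j})y_{\chi}},\]
where the residues are taken in the variable $Q$, and $\deg p\leq t_{\chi}-2$.

Termwise differentiation of the theta series gives the heat equation
\[4\pi i\,\dot{\vartheta}(0)=\sum_{r,s}\dot{\tau}_{rs}\,\partial_{r}\partial_{s}\vartheta(0),\]
and $\partial_{r}\partial_{s}\vartheta(0)=H_{rs}\vartheta(0)$ by Lemma \ref{gradient}. Lemma \ref{rauch} and Proposition \ref{periods} then yield
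\[2\frac{\dot{\vartheta}(0)}{\vartheta(0)}=\sum_{r,s}H_{rs}\Res_{D_{j}}\frac{v_{r}v_{s}}{dz}=\sum_{r}\Res_{Q\in D_{j}}\Big(v_{r}(Q)\int_{a_{r}}W_{Q}\Big)=\sum_{r}\int_{a_{r}}Tv_{r}.\]
The residue and the integral commute because $a_{r}$ lies outside the discs.

Next, list the basis of Lemma \ref{basis} as $\psi_{1},\ldots,\psi_{g}$, so that $C_{rs}=\int_{a_{r}}\psi_{s}$ and $v_{r}=\sum_{s}(C^{-1})_{sr}\psi_{s}$. The normalization of $y_{\chi}$ gives $\dot{\psi}_{s}=M\psi_{s}$. The logarithmic derivative of $\det C$ is therefore $\mathrm{tr}(\dot{C}C^{-1})=\sum_{r}\int_{a_{r}}Mv_{r}$, and
\begin{equation}
\frac{\partial}{\partial\lambda_{j}}\log\frac{\vartheta(0)^{2}}{\det C}=\sum_{r}\int_{a_{r}}(T-M)v_{r}. \label{TM}
\end{equation}
We shall see that $T-M$ maps $\Omega$ into itself. The right hand side is then its trace, which may be computed in any basis.

Take $\psi=p(z)dz/y_{\chi}$ and substitute Equation \eqref{W} into $T\psi$. The functional $\Res_{D_{j}}$ is $A$-invariant, so it annihilates the differentials of non-trivial type. Hence only the terms of Equation \eqref{W} with this same $\chi$ contribute. In the variable $Q$ these are pull-backs from $\mathbb{CP}^{1}$, on which $\Res_{D_{j}}$ is $n$ times the residue at $\lambda_{j}$. Thus
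\[T\psi=\frac{dz}{ny_{\chi}}\sum_{\eta}p_{\chi,\eta}(z)\Res_{w=\lambda_{j}}\frac{p(w)dw}{p_{\chi,\eta}(w)(z-w)^{2}}.\]
The residue vanishes unless $j\in I_{\chi,\eta}$. In that case we write $p_{\chi,\eta}=(z-\lambda_{j})q_{\eta}$, where $q_{\eta}(\lambda_{j})\neq0$ and $\deg q_{\eta}=t_{\chi}-1$ by Lemma \ref{nonspecial}. By Equation \eqref{count} there are exactly $nu_{\chi,j}/o_{j}$ such characters $\eta$, so $M\psi$ can be distributed evenly among them:
\[(T-M)\psi=\frac{dz}{ny_{\chi}}\sum_{\eta:\,j\in I_{\chi,\eta}}\frac{p(\lambda_{j})q_{\eta}(z)/q_{\eta}(\lambda_{j})-p(z)}{z-\lambda_{j}}.\]
Each numerator vanishes at $\lambda_{j}$, so each summand is a polynomial of degree at most $t_{\chi}-2$. Hence $T-M$ preserves $\Omega$, and also its decomposition into types.

View one summand as an operator on $p$, and use the basis $(z-\lambda_{j})^{l}$ with $0\leq l\leq t_{\chi}-2$. For $l\geq1$ the operator sends $(z-\lambda_{j})^{l}$ to $-(z-\lambda_{j})^{l-1}$, which contributes nothing to the trace. The trace is therefore the value at $\lambda_{j}$ of the image of 1, namely
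\[\frac{q_{\eta}'(\lambda_{j})}{q_{\eta}(\lambda_{j})}=\sum_{k\in I_{\chi,\eta}\setminus\{j\}}\frac{1}{\lambda_{j}-\lambda_{k}}.\]
This is also correct for $t_{\chi}\leq1$, where the space is zero and the sum is empty. Summing over the pairs $(\chi,\eta)$ with $j\in I_{\chi,\eta}$ and dividing by $n$ evaluates Equation \eqref{TM} as claimed.
\end{proof}

Since $\prod_{\chi,\eta}\disc(p_{\chi,\eta})=\prod_{j<k}(\lambda_{j}-\lambda_{k})^{2N_{jk}}$, Equation \eqref{discform} follows at once.

\section{Dedekind Sums and the Thomae Formula \label{Thomae}}

What remains is to evaluate $N_{jk}$, which is a counting problem.

\smallskip

Fix $j\neq k$, and define $d$, $h$, and $\xi$ by
\begin{equation}
d=\big|\langle\sigma_{j}\rangle\cap\langle\sigma_{k}\rangle\big|,\qquad\sigma_{k}^{o_{k}/d}=\big(\sigma_{j}^{o_{j}/d}\big)^{h},\qquad\xi=\beta_{k}-h\beta_{j}. \label{dh}
\end{equation}
Here $h$ and $\xi$ are classes modulo $d$, and $h$ is invertible. The generalized Dedekind sum of \cite{KZ2} is
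\begin{equation}
\phi_{h+d\mathbb{Z}}(\xi)=\sum_{l=1}^{d-1}\frac{\mathbf{e}(l\xi/d)}{\big(1-\mathbf{e}(lh/d)\big)\big(1-\mathbf{e}(-l/d)\big)}. \label{phi}
\end{equation}
Let $\gamma$ be the permutation of $\{0,\ldots,d-1\}$ with $\gamma(x)\equiv hx+\xi\pmod{d}$, and let $\nu$ be the number of pairs $x<x'$ with $\gamma(x)<\gamma(x')$. The symbol $[x<x']$ stands for 1 if $x<x'$ and for 0 otherwise.

\begin{lem} \label{inversions}
We have $\nu=2\phi_{h+d\mathbb{Z}}(\xi)+\phi_{h+d\mathbb{Z}}(0)+\frac{(d-1)^{2}}{4}$.
\end{lem}

\begin{proof}
Let $B$ be the function on $\mathbb{Z}/d\mathbb{Z}$ with $B(x)=\frac{x}{d}-\frac{d-1}{2d}$ for $0\leq x<d$. Its mean is zero, and $\sum_{x}B(x)\mathbf{e}(lx/d)=1/(\mathbf{e}(l/d)-1)$ when $d\nmid l$. Fourier inversion gives $d\cdot B(y)=\sum_{l=1}^{d-1}\mathbf{e}(ly/d)/(\mathbf{e}(-l/d)-1)$, and therefore
\[d\sum_{x}B(x)B(hx+\xi)=\phi_{h+d\mathbb{Z}}(\xi),\]
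and likewise with 0 in place of $\xi$. For $0\leq x,x'<d$ we have
\begin{align*}
[x<x']&=\tfrac{d-1}{2d}+B(x-x')-B(x)+B(x'),\\
[\gamma(x)<\gamma(x')]&=\tfrac{d-1}{2d}+B\big(h(x-x')\big)-B(hx+\xi)+B(hx'+\xi).
\end{align*}
Multiply the two lines and sum over $x$ and $x'$. Any two of $x-x'$, $x$, and $x'$ run independently over $\mathbb{Z}/d\mathbb{Z}$, so only the products of corresponding terms survive. They contribute $\frac{(d-1)^{2}}{4}$, $\phi_{h+d\mathbb{Z}}(0)$, $\phi_{h+d\mathbb{Z}}(\xi)$, and $\phi_{h+d\mathbb{Z}}(\xi)$.
\end{proof}

\begin{lem} \label{exponents}
The number $E_{jk}=2mN_{jk}/n$ satisfies
\begin{equation}
E_{jk}=\frac{2mn}{o_{j}o_{k}}\Big[2\phi_{h+d\mathbb{Z}}(\xi)+\phi_{h+d\mathbb{Z}}(0)+\frac{(o_{j}-1)(o_{k}-1)}{4}\Big]. \label{E}
\end{equation}
It is an integer, and it is even if the 2-Sylow subgroup of $A$ is not a Klein 4-group.
\end{lem}

\begin{proof}
The condition $j\in I_{\chi,\eta}$ says that $\beta_{\chi\eta,j}<\beta_{\eta,j}$. So $N_{jk}$ counts the pairs of characters $(\eta',\eta)$ with $\beta_{\eta',j}<\beta_{\eta,j}$ and $\beta_{\eta',k}<\beta_{\eta,k}$.

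Put $d_{j}=o_{j}/d$ and $d_{k}=o_{k}/d$. The subgroup $\langle\sigma_{j},\sigma_{k}\rangle$ has order $dd_{j}d_{k}$, and we denote its index in $A$ by $\iota$. Applying $\eta$ to Equation \eqref{dh} gives $u_{\eta,k}\equiv hu_{\eta,j}\pmod{d}$. Hence $(\beta_{\eta,j},\beta_{\eta,k})$ is one of the $dd_{j}d_{k}$ points
\[\big(x+dl,\ \gamma(x)+dl'\big),\qquad0\leq x<d,\quad0\leq l<d_{j},\quad0\leq l'<d_{k}.\]
Two characters give the same point exactly when they agree on $\langle\sigma_{j},\sigma_{k}\rangle$, so every point occurs $\iota$ times. Counting pairs of points according to their residues $x$ and $x'$, we get
\begin{align*}
N_{jk}&=\iota^{2}\sum_{x,x'}\Big(\tbinom{d_{j}}{2}+d_{j}[x<x']\Big)\Big(\tbinom{d_{k}}{2}+d_{k}[\gamma(x)<\gamma(x')]\Big)\\
&=\iota^{2}d_{j}d_{k}\Big(\nu+\frac{d\kappa}{4}\Big)=\frac{n^{2}}{o_{j}o_{k}}\Big(\nu+\frac{d\kappa}{4}\Big),
\end{align*}
where $\kappa=d(d_{j}-1)(d_{k}-1)+(d-1)(d_{j}+d_{k}-2)$. Since
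\[d\kappa=(o_{j}-1)(o_{k}-1)-(d-1)^{2},\]
Lemma \ref{inversions} gives Equation \eqref{E}.

The same count shows that $E_{jk}=2\frac{m}{d}\iota\nu+\frac{1}{2}m\iota\kappa$, and the first term is an even integer. So is the second one if $4\mid m$. If $m$ is odd then $d$, $d_{j}$, and $d_{k}$ are odd, so $4\mid\kappa$ and the second term is again even. In the remaining case $m\equiv2\pmod{4}$, the number $E_{jk}$ is an integer with the parity of $\iota\kappa$. Suppose that it is odd. If $d$ were even, then $d_{j}$ and $d_{k}$ would be odd and $\kappa$ would be even. So $d$ is odd, and then $d_{j}$ and $d_{k}$ must be even. As they divide $m$, the order $n=\iota dd_{j}d_{k}$ is 4 times an odd number. The 2-Sylow subgroup of $A$ thus has order 4 and exponent 2.
\end{proof}

We are ready for the main result. As usual, when the branching values move along a path, the homology basis and the functions $y_{\chi}$ are carried along continuously, while the $\sigma_{j}$ and the $\beta_{j}$ stay fixed.

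\begin{thm} \label{main}
Let $z:X\to\mathbb{CP}^{1}$ be an abelian cover of genus $g\geq1$, unbranched over $\infty$, whose group $A$ has order $n$ and exponent $m$. Let $\Delta$ be a non-special invariant divisor of degree $g-1$, written as in Equation \eqref{Delta}, and let $e=u(\Delta)+K$. Then there is a number $\alpha_{e}\neq0$, independent of the branching values, such that
\[\theta[e]^{4m}(0,\tau)=\alpha_{e}(\det C)^{2m}\prod_{j<k}(\lambda_{j}-\lambda_{k})^{E_{jk}},\]
with the integers $E_{jk}$ of Equation \eqref{E}. Reordering the columns of $C$ does not change $\alpha_{e}$. Neither does reordering the branching values, provided that the 2-Sylow subgroup of $A$ is not a Klein 4-group.
\end{thm}

\begin{proof}
Let $\alpha_{e}$ be defined by the displayed equality. Locally it is a holomorphic function of the branching values, and it does not vanish by Theorem \ref{riemann}. Proposition \ref{trace}, multiplied by $2m$, and Lemma \ref{exponents} show that all its logarithmic derivatives are zero. It is therefore constant along every path in the connected space of tuples of distinct branching values. Reordering the columns changes $\det C$ at most by a sign, and $2m$ is even. Since $N_{jk}=N_{kj}$, reordering the branching values only introduces factors $(-1)^{E_{jk}}$. Under the stated condition these equal 1, by Lemma \ref{exponents}.
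\end{proof}

\section{Three Special Cases \label{Examples}}

We close by checking the count against known formulae.

\smallskip

If $n=2$ and $\chi\neq\mathbf{1}$, then $I_{\chi,\mathbf{1}}=\{j\mid\beta_{j}=1\}$ and $I_{\chi,\chi}=\{j\mid\beta_{j}=0\}$, while the sets $I_{\mathbf{1},\eta}$ are empty. Thus $y_{\chi}^{2}=p_{\chi,\mathbf{1}}p_{\chi,\chi}$, and Equation \eqref{discform} is Thomae's original formula.

For the non-singular $Z_{n}$ curves of \cite{BR} and \cite{Na}, all the $\sigma_{j}$ equal one generator of $A$. Then $d=m=n$ and $h=1$, and $\gamma$ is the cyclic shift by $\xi$, where we take $0\leq\xi<n$. This shift has $\xi(n-\xi)$ inversions, so $E_{jk}=2\nu=n(n-1)-2\xi(n-\xi)$.

Finally, let $A$ have exponent 2. If $\sigma_{j}\neq\sigma_{k}$ then $d=1$, $\nu=0$, and $\kappa=1$, so $E_{jk}=n/4$. If $\sigma_{j}=\sigma_{k}$ then $d=2$ and $\kappa=0$, and $E_{jk}$ equals $n$ when $\beta_{j}=\beta_{k}$ and 0 otherwise. These values, like those for $Z_{n}$ curves, agree with Section 8 of \cite{KZ2}.

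\begin{thebibliography}{KZ2}

\bibitem[BR]{BR} Bershadsky, M., Radul, A., \textsc{Fermionic Fields on $Z_{N}$ Curves}, Comm. Math. Phys., vol. 116, 689--700 (1988).
\bibitem[Bo]{Bo} Bolza, O., \textsc{The Partial Differential Equations for the Hyperelliptic $\Theta$- and $\sigma$-Functions}, Amer. J. Math., vol. 21, 107--125 (1899).
\bibitem[Ca]{Ca} Carlitz, L., \textsc{Inversions and Generalized Dedekind Sums}, Abh. Math. Sem. Univ. Hamburg, vol. 42, 41--52 (1974).
\bibitem[EG]{EG} Enolski, V. Z., Grava, T., \textsc{Thomae Type Formulae for Singular $Z_{N}$ Curves}, Lett. Math. Phys., vol. 76, 187--214 (2006).
\bibitem[EiF]{EiF} Eisenmann, A., Farkas, H. M., \textsc{An Elementary Proof of Thomae's Formulae}, Online J. Anal. Comb., vol. 3 (2008).
\bibitem[Fa]{Fa} Fay, J., \textsc{Theta Functions on Riemann Surfaces}, Lecture Notes in Mathematics 352, Springer (1973).
\bibitem[FK]{FK} Farkas, H. M., Kra, I., \textsc{Riemann Surfaces}, Graduate Texts in Mathematics 71, Springer (1980).
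\bibitem[Kl]{Kl} Klein, F., \textsc{Ueber hyperelliptische Sigmafunctionen}, Math. Ann., vol. 32, 351--380 (1888).
\bibitem[Ko]{Ko} Kopeliovich, Y., \textsc{Thomae Formula for General Cyclic Covers of $\mathbb{CP}^{1}$}, Lett. Math. Phys., vol. 94, 313--333 (2010).
\bibitem[Kor]{Kor} Korotkin, D., \textsc{Solution of Matrix Riemann--Hilbert Problems with Quasi-Permutation Monodromy Matrices}, Math. Ann., vol. 329, 335--364 (2004).
\bibitem[KZ1]{KZ1} Kopeliovich, Y., Zemel, S., \textsc{On Spaces Associated with Invariant Divisors on Galois Covers of Riemann Surfaces and Their Applications}, Israel J. Math., vol. 234 (2019).
\bibitem[KZ2]{KZ2} Kopeliovich, Y., Zemel, S., \textsc{Thomae Formula for Abelian Covers of $\mathbb{CP}^{1}$}, Trans. Amer. Math. Soc., vol. 372, 7025--7069 (2019), arXiv:1612.09104.
\bibitem[Me]{Me} Meyer, C., \textsc{\"{U}ber einige Anwendungen Dedekindscher Summen}, J. Reine Angew. Math., vol. 198, 143--203 (1957).
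\bibitem[Na]{Na} Nakayashiki, A., \textsc{On the Thomae Formula for $Z_{N}$ Curves}, Publ. Res. Inst. Math. Sci., vol. 33, 987--1015 (1997).
\bibitem[Ra]{Ra} Rauch, H. E., \textsc{Weierstrass Points, Branch Points, and Moduli of Riemann Surfaces}, Comm. Pure Appl. Math., vol. 12, 543--560 (1959).
\bibitem[Th1]{Th1} Thomae, J., \textsc{Bestimmung von $d\log\theta(0,\ldots,0)$ durch die Classenmoduln}, J. Reine Angew. Math., vol. 66, 92--96 (1866).
\bibitem[Th2]{Th2} Thomae, J., \textsc{Beitrag zur Bestimmung von $\theta(0,\ldots,0)$ durch die Klassenmoduln algebraischer Functionen}, J. Reine Angew. Math., vol. 71, 201--222 (1870).
\bibitem[Z]{Z} Zemel, S., \textsc{Thomae Formulae for General Fully Ramified $Z_{n}$ Curves}, J. Anal. Math., vol. 131, 101--158 (2017).

\end{thebibliography}

\end{document}
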